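\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\let\proof\relax\let\endproof\relax
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Necessary and sufficient Lyapunov conditions for the stability of switched linear hyperbolic systems}
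\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear hyperbolic systems whose velocities, source term and boundary conditions switch arbitrarily among finitely many modes. For conservation laws satisfying a generic non-resonance assumption on the velocities, the Lyapunov conditions of Prieur, Girard and Witrant are proved to be necessary as well as sufficient. Uniform exponential stability in $L^2$ is thus decided by linear matrix inequalities of the size of the state. The velocity matrices need not commute. For diagonal balance laws in which one mode is the least favorable for every component, the exact decay rate is obtained. When the velocity matrices commute, the non-resonance assumption cannot be weakened. Without it, stability is undecidable, already for systems of four conservation laws.
\end{abstract}

\section{Introduction}

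Weighted quadratic Lyapunov functions are a standard tool for one-dimensional hyperbolic systems, see \cite{BC,CBA}. They lead to matrix inequalities which are easy to check, but which are in general only sufficient for stability. This paper deals with systems whose coefficients and boundary conditions switch arbitrarily, and asks when these inequalities are also necessary.

Prieur, Girard and Witrant \cite[Theorem 1]{PGW} proved that such a system is exponentially stable in $L^2$, uniformly in the switching signal, if certain matrix inequalities and equalities have a solution. A sufficient condition in $L^\infty$ for commuting velocity matrices is given in \cite{AHB}, and time-varying dissipative boundary conditions with fixed velocities are treated in \cite{BFLP}. The general necessary and sufficient conditions that we know of are not finite tests. The converse Lyapunov theorems of \cite{HS,HCMS,BFP} provide a functional on the infinite dimensional state space, which need not be quadratic. For fixed velocities and switching boundary conditions, Chitour, Mazanti and Sigalotti \cite{CMS} characterize stability by a generalized joint spectral radius, defined by a limit in time. Even a stable switched ordinary differential equation may have no quadratic Lyapunov function \cite{DM}.

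We show that a finite test exists when the velocities switch in a non-resonant way. For diagonal systems, this means that no two velocities keep the same ratio in all modes. Our main result (Theorem \ref{th:main}) states that a non-resonant system of conservation laws is uniformly exponentially stable \emph{if and only if} the conditions of \cite[Theorem 1]{PGW} hold. Two modes suffice for non-resonance, and they may be arbitrarily close to each other. As a consequence, the condition $\inf_D\|DGD^{-1}\|<1$ of Coron, Bastin and d'Andr\'ea-Novel \cite{CBA}, where $G$ is the boundary matrix and $D$ is diagonal, is exactly the condition for robustness to small switching perturbations of the velocities. For nonlinear systems, related sharpness questions are studied in \cite{CN}.

For diagonal balance laws, we improve the decay estimate of \cite{PGW} and prove that the new estimate is exact when one mode is the least favorable for all components (Theorem \ref{th:rate}). We then ask whether non-resonance can be dropped, and the answer is negative. For every resonant diagonal family with at least two modes and fixed signs, the Lyapunov conditions fail for some stable system (Theorem \ref{th:sharp}). Moreover, no algorithm decides stability in general (Theorem \ref{th:undec}).

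Theorem \ref{th:main} is analogous to the necessity of constant scalings for robustness against time-varying structured perturbations \cite{MT,Shamma,PT}, and the separation argument that ends Section \ref{sec:particles} is the one used in that theory. There, the destabilizing perturbation is chosen in a large class of operators. Here it has to be produced by one switching signal, and transport can neither reorder the waves of a family nor, between diagonal modes, exchange their energy. We show that switching on many time scales produces all triangular translations of a product of cyclic groups, and that these are enough. This last fact is a discrete form of the innovations theorem of filtering \cite{Kailath}. We also borrow the averaging by fast pulses of \cite{VKL}, and a scale invariant profile similar to the states of \cite{vDH}.

Section \ref{sec:systems} introduces the systems and derives structural necessary conditions. Section \ref{sec:particles} studies the propagation of thin wave packets and contains the core of the argument. The stability criteria are proved in Section \ref{sec:main}. Section \ref{sec:comp} is about computation and undecidability, and Section \ref{sec:ex} gives two examples.

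{\small {\bf Notation.} The Euclidean norm is $|\cdot|$, whereas $\|\cdot\|$ is an operator, $L^2$ or $\ell^2$ norm. The inequality $A<B$ means that $B-A$ is positive definite. The vectors $e_a$ form the canonical basis, $\ii^2=-1$, and $\ZZ_M=\ZZ/M\ZZ$. On $\CC^{\ZZ_M}$, $R$ is the cyclic shift $(Rz)^b=z^{b+1}$. For a Hermitian matrix $V$, the unitary operator $T_V$ acts on vector functions on $\RR$ by translating by $\lambda$ the component in the eigenspace of $V$ for the eigenvalue $\lambda$. Its Fourier symbol is $e^{-\ii\zeta V}$, and $T_VT_{V'}=T_{V+V'}$ if $V$ and $V'$ commute. Integrals over compact groups use the Haar probability measure.}

\section{Switched linear hyperbolic systems}\label{sec:systems}

Let $I$ be a finite set of modes. For $i\in I$, let $L_i$, $A_i$, $G_i$ be real $n\times n$ matrices, with $L_i$ invertible and diagonalizable over $\RR$. Let $\Pi_i^+$ and $\Pi_i^-$ be the spectral projections of $L_i$ for its positive and negative eigenvalues, and let $|L_i|=L_i(\Pi_i^+-\Pi_i^-)$. We consider
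\begin{equation}\label{eq:pde}
\partial_tw+L_{\sigma(t)}\partial_xw=A_{\sigma(t)}w,\qquad x\in[0,1],\ t\ge0,
\end{equation}
\begin{equation}\label{eq:bc}
\Pi^+_{\sigma(t)}w(t,0)+\Pi^-_{\sigma(t)}w(t,1)=G_{\sigma(t)}\big(\Pi^+_{\sigma(t)}w(t,1)+\Pi^-_{\sigma(t)}w(t,0)\big).
\end{equation}
The switching signal $\sigma$ is any right-continuous function with values in $I$ and finitely many jumps on bounded intervals. This is the class of \cite{PGW}, with the boundary conditions written without characteristic coordinates. Each initial condition in $L^2$ gives a unique weak solution, continuous in time with values in $L^2$ \cite[Section III]{PGW}. We allow complex solutions.

The \emph{decay rate} $\nu^*$ is the supremum of the real numbers $\nu$ for which there is $C$ such that
\[
\|w(t,\cdot)\|\le Ce^{-\nu t}\|w(0,\cdot)\|,\qquad t\ge0,
\]
for all signals and all solutions. The system is \emph{globally uniformly exponentially stable} (GUES) if $\nu^*>0$.

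\begin{definition}\label{def:nr}
The family $(L_i)$ is \emph{non-resonant} if there are two real linear combinations $L'$, $L''$ of the $L_i$ such that $s\mapsto\det(L''-sL')$ has exactly $n$ distinct complex roots.
\end{definition}

It is enough that $L_i^{-1}L_j$ has distinct eigenvalues for one pair of modes. With at least two modes, the property is generic among all families, among symmetric families and among diagonal families. For $L_i=\diag(\lambda_{i,1},\dots,\lambda_{i,n})$, it means that the $n$ vectors $(\lambda_{i,a})_{i\in I}$ are pairwise non-proportional.

When $\Pi_i^\pm=\Pi^\pm$ do not depend on $i$ and the $A_i$ vanish, the \emph{reflected} state $\tilde w(t,x)=\Pi^+w(t,x)+\Pi^-w(t,1-x)$ satisfies
\begin{equation}\label{eq:refl}
\partial_t\tilde w+|L_{\sigma(t)}|\partial_x\tilde w=0,\qquad \tilde w(t,0)=G_{\sigma(t)}\tilde w(t,1).
\end{equation}
Reflection preserves the decay rate and non-resonance. We first recall the sufficient condition.

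\begin{proposition}[see \cite{PGW}]\label{pr:suff}
Assume that $\Pi_i^+$ does not depend on $i$, and that a real symmetric matrix $P>0$ satisfies
\begin{equation}\label{eq:lmi}
PL_i=L_i^\top P,\qquad G_i^\top P|L_i|G_i<P|L_i|,\qquad i\in I.
\end{equation}
Then (\ref{eq:pde})-(\ref{eq:bc}) is GUES whenever $\max_i\|A_i\|$ is small enough.
\end{proposition}

\begin{proof}
The matrices $P|L_i|$ are symmetric positive definite. Let $E=\int_0^1e^{-2\mu x}\tilde w^*P\tilde w\,dx$. Along (\ref{eq:refl}), in mode $i$,
\[
\dot E=\tilde w(t,1)^*\big(G_i^\top P|L_i|G_i-e^{-2\mu}P|L_i|\big)\tilde w(t,1)-2\mu\int_0^1e^{-2\mu x}\tilde w^*P|L_i|\tilde w\,dx .
\]
For small $\mu>0$ this gives $\dot E\le-cE$ with $c>0$. The source term adds at most a constant times $\|A_i\|E$.
\end{proof}

If $A_i=0$ and the characteristic coordinates of each mode are chosen orthonormal for $P$, then $E$ is the Lyapunov function of \cite[Theorem 1]{PGW}, and the hypotheses of that theorem hold. We now show that the structural hypotheses of Proposition \ref{pr:suff} are necessary. Non-resonance is not needed for this.

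\begin{proposition}\label{pr:sym}
If (\ref{eq:pde})-(\ref{eq:bc}) is GUES, with any source terms, then there is a real symmetric $P>0$ such that $PL_i=L_i^\top P$ for all $i$.
\end{proposition}

\begin{proof}
Let $g=e^{-\ii t_mL_{j_m}}\cdots e^{-\ii t_1L_{j_1}}$ with $t_k\ge0$. Use the modes $j_1,\dots,j_m$ for the durations $\delta t_1,\dots,\delta t_m$, starting from $e^{\ii x/\delta}\chi(x)v$, where $\chi\in C_c^\infty(0,1)$ and $v\in\CC^n$. For small $\delta$ the solution does not reach the boundary, so it solves (\ref{eq:pde}) on the whole line. At the final time, its Fourier transform at $1/\delta+\zeta$ tends to $\hat\chi(\zeta)gv$ as $\delta\to0$. Fatou's lemma gives $\|g\|\le C$.

The closure of the set of these products is therefore compact. By almost periodicity it contains $e^{\ii tL_j}$ for all real $t$, so it is a group. The matrix $H=\int g^*g\,dg$ satisfies $g^*Hg=H$ on this group. Differentiating gives $HL_j=L_j^\top H$, and we take $P=\operatorname{Re}H$.
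\end{proof}

After the change of variables $w\mapsto P^{1/2}w$, we may assume that the $L_i$ are symmetric, and we do so until the end of Section \ref{sec:particles}. For a finite set $F\subset(0,\infty)$, let $\mathsf H_F$ be the compact group of families of unitary matrices topologically generated by $(e^{\ii t\xi L_j})_{\xi\in F}$, for $t\in\RR$ and $j\in I$. Let $\mathcal O_F$ be the convex hull of the families $(g_\xi^*L_jg_\xi)_{\xi\in F}$, for $g\in\mathsf H_F$ and $j\in I$. Define
\[
Z_j=\int_{\mathsf H_{\{1\}}}g^*L_jg\,dg .
\]
The matrices $Z_j$ are real symmetric, because $\mathsf H_{\{1\}}$ is invariant under complex conjugation. They commute with this group, hence with all $L_k$ and all $Z_k$.

\begin{lemma}\label{le:carrier}
(a) Let $(V_\xi)\in\mathcal O_F$ and $t>0$. There are signals on $[0,t_\delta]$, with $t_\delta\to t$ as $\delta\to0$, whose propagators $\mathcal U_\delta$ for $\partial_tw+L_\sigma\partial_xw=0$ on the whole line satisfy
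\[
\big\|\mathcal U_\delta(e^{\ii\xi x/\delta}f)-e^{\ii\xi x/\delta}T_{tV_\xi}f\big\|\to0,\qquad f\in L^2(\RR;\CC^n),\ \xi\in F .
\]
If $V_\xi=L_j$ for all $\xi$, the signals can be taken equal to $j$, with $t_\delta\ge t$.

(b) For all large $c$, the constant families $Z_j$ and $(cZ_j-L_j)/(c-1)$ belong to $\mathcal O_F$.
\end{lemma}

\begin{proof}
Call $(t,N)$ attainable if there are signals of durations $t_\delta\to t$ whose Fourier symbols $S_\delta$ satisfy $S_\delta(\xi/\delta+\zeta)\to N_\xi(\zeta)$ for $\xi\in F$, locally uniformly in $\zeta$. Attainable pairs are closed under concatenation, and under limits by a diagonal argument.

Each $g\in\mathsf H_F$ is a limit of products of families $(e^{-\ii t_k\xi L_{j_k}})_\xi$ with $t_k\ge0$. Using the durations $\delta t_k$ shows that $(0,g)$ is attainable. For each $\eps>0$, the set of $s$ such that $\|e^{\ii s\xi L_j}-I_n\|\le\eps$ for all $\xi\in F$ has bounded gaps. Hence there are $t_\delta\ge t$, $t_\delta\to t$, with $e^{-\ii t_\delta\xi L_j/\delta}\to I_n$, and $(t,e^{-\ii\zeta tL_j})$ is attainable by constant signals. Conjugation by $g$ and the Lie--Trotter formula show that $(t,e^{-\ii\zeta tV_\xi})$ is attainable. Dominated convergence gives (a).

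Each coordinate projection maps $\mathsf H_F$ onto $\mathsf H_{\{1\}}$, so the mean of $(g_\xi^*L_jg_\xi)_\xi$ is the constant family $Z_j$. The Haar measure has full support, so this mean is in the relative interior of the convex hull of the orbit of $L_j$. That hull thus contains $Z_j+\eps(Z_j-L_j)$ for small $\eps\ge0$, which is (b).
\end{proof}

\begin{proposition}\label{pr:split}
If $A_i=0$ for all $i$ and (\ref{eq:pde})-(\ref{eq:bc}) is GUES, then $\Pi_i^+$ does not depend on $i$.
\end{proposition}

\begin{proof}
Suppose that $Vv=0$ for some $V\in\mathcal O_{\{1\}}$ and $v\ne0$. Let $w_\delta=e^{\ii x/\delta}\chi v$ with $0\ne\chi\in C_c^\infty(0,1)$. Choose $t>0$ so small that solutions starting from $w_\delta$ do not reach the boundary before time $2t$. By Lemma \ref{le:carrier}, there are solution operators $U_\delta$ of (\ref{eq:pde})-(\ref{eq:bc}), over durations $t_\delta\to t$, with $\|U_\delta w_\delta-w_\delta\|\to0$. They are uniformly bounded, so $\|U_\delta^rw_\delta-w_\delta\|\to0$ for each $r$. For large $r$ this contradicts GUES.

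All matrices on the segment from $Z_1$ to $L_j$ are therefore invertible, where $1$ is any fixed mode. They are symmetric and preserve the positive and negative spectral subspaces of $Z_1$. Hence $L_j$ is positive on the first of these subspaces and negative on the second.
\end{proof}

By reflection, it remains to study positive definite $L_i$. In this case we put
\[
K_i=L_i^{1/2}G_iL_i^{-1/2},\qquad \kappa=\max\{1,\max_i\|K_i\|\}.
\]

\begin{lemma}\label{le:iss}
Assume that the $L_i$ are symmetric positive definite and that (\ref{eq:pde})-(\ref{eq:bc}) is GUES. There is $C_0$ with the following property. Let $\sigma$ be a signal defined on $\RR$, and let $w$ solve (\ref{eq:pde}) on $\RR\times\RR$ with compact support in $x$. Then the traces $z(t)=L_{\sigma(t)}^{1/2}w(t,0)$ and $y(t)=L_{\sigma(t)}^{1/2}w(t,1)$ satisfy
\begin{equation}\label{eq:iss}
\int_{-\infty}^T\big(|y|^2+|z|^2\big)\,dt\le C_0\int_{-\infty}^T|z-K_{\sigma(t)}y|^2\,dt,\qquad T\in\RR .
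\end{equation}
\end{lemma}

\begin{proof}
Let $d=z-K_\sigma y$. Cut $(-\infty,T]$ into intervals $J_k=[t_k,t_{k+1}]$ of length $1/\max_i\|L_i\|$. During $J_k$, the inflow at $x=0$ does not reach $x=1$. So on $J_k\times[0,1]$, $w$ is the sum of the solution of (\ref{eq:pde})-(\ref{eq:bc}) starting from $w(t_k)$, and of a solution with zero initial state, inflow $d$ and no outflow. By the energy estimate, the final norm of the latter is at most $c\|d\|_{L^2(J_k)}$, and $\|y\|_{L^2(J_k)}\le c\|w(t_k)\|_{L^2(0,1)}$. Since $w$ vanishes on $[0,1]$ for very negative times, GUES gives
\[
\|w(t_k)\|_{L^2(0,1)}\le cC\sum_{j<k}e^{-\nu(t_k-t_{j+1})}\|d\|_{L^2(J_j)} .
\]
Young's convolution inequality bounds $y$, and then $z=K_\sigma y+d$.
\end{proof}

\section{Systems of particles}\label{sec:particles}

A thin wave packet meets the boundary only for a very short time. We may thus hope to choose the boundary matrix that it sees independently of the velocities that transport it. This leads to the following discrete form of (\ref{eq:iss}).

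Let $X$ be a finite dimensional Hilbert space. A \emph{configuration} is a finitely supported map $u:\RR\to X\otimes\CC^n$, with $\|u\|^2=\sum_x|u(x)|^2$. The operators $T_V$ act unitarily on configurations. By a \emph{cone} we mean a nonempty convex cone $\cC$ of real symmetric positive definite matrices which is open in its linear span. A \emph{displacement} is a nonempty product of operators $T_V$ with $V\in\cC$.

\begin{definition}
A set $\cK$ of operators on $X\otimes\CC^n$ is \emph{$(\cC,C)$-stable} if the following holds. Let $u_1,\dots,u_m$ be configurations, each obtained from the previous one by a displacement, and let $K^1,\dots,K^m\in\cK$. Then $z_k=u_k(0)$ and $y_k=u_k(1)$ satisfy, for all $l\le m$,
\begin{equation}\label{eq:part}
\sum_{k\le l}\big(|y_k|^2+|z_k|^2\big)\le C\Big(\sum_{k\le l}|z_k-K^ky_k|^2+2\|u_1\|^2-\sum_{k\le m}\big(|y_k|^2+|z_k|^2\big)\Big).
\end{equation}
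\end{definition}

The last two terms account for the particles that pass $0$ or $1$ without being observed. Stability involves finitely many elements of $\cK$ at a time, and is preserved when these elements converge. It is also preserved, with the same $C$, by passing to a smaller cone, and by restriction to an invariant subspace of the form $X'\otimes\CC^n$.

\begin{lemma}\label{le:packets}
Under the assumptions of Lemma \ref{le:iss}, with $A_i=0$, the set $\{K_i\}$ is $(\cC,C)$-stable for some $C$ and some cone $\cC$. The span of $\cC$ is that of the $L_j$ and $Z_j$, and $\cC$ contains $Z=\sum_jZ_j$.
\end{lemma}

\begin{proof}
\emph{Profile and cone.} Fix $\eps>0$ with $32C_0\kappa^2\eps^2\le1$. Below, $\lambda$ ranges over the eigenvalues of all the $L_i$. A large box $F$ in the multiplicative group that they generate satisfies $\#(\lambda F\triangle F)\le\eps^2\#F$. Put
\[
\Psi(x)=(\#F)^{-1/2}\sum_{\xi\in F}e^{\ii\xi x},\qquad \phi(x)=(\varrho|x|)^{-1/2}\,\mathbf 1_{[-1,-e^{-\varrho}]}(x).
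\]
Then $\|\phi\|=1$, and $\|\sqrt\lambda\,\phi(\lambda\cdot)-\phi\|\le\eps$ if $\varrho$ is large. Let $\phi_\eta=\eta^{-1/2}\phi(\cdot/\eta)$ and $\vartheta_\delta=\Psi(\cdot/\delta)\phi_\eta$. The Riemann--Lebesgue lemma gives, for fixed $\eta$,
\begin{equation}\label{eq:dil}
\lim_{\delta\to0}\|\vartheta_\delta\|=1,\qquad \limsup_{\delta\to0}\big\|\sqrt\lambda\,\vartheta_\delta(\lambda\cdot)-\vartheta_\delta\big\|\le2\eps .
\end{equation}
Take $c$ as in Lemma \ref{le:carrier}(b), and so large that $cZ_j-L_j>0$ for all $j$. Let $\cC$ be the set of linear combinations, with positive coefficients, of all the $L_j$ and $cZ_j-L_j$. It is a cone containing $Z$. Lemma \ref{le:carrier}(a) applies to positive multiples of its elements and of its generators.

\emph{The signal.} Let $u_1,\dots,u_m$ be given, with $K^k=K_{i_k}$. Choose $s>0$ such that $2s\max\lambda$ is less than the distance between any two points of $\operatorname{supp}u_k\cup\{0,1\}$, for every $k$. Let $\eta=s\min\lambda$ and $f_k=\sum_xu_k(x)\phi_\eta(\cdot-x)$. Let $\delta\to0$ along a sequence such that $e^{\ii\xi/\delta}\to1$ for all $\xi\in F$.

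We build a signal with $m$ successive windows. In the $k$-th window the mode is $i=i_k$, and the state on the whole line at the start of this window is $\Psi(\cdot/\delta)f_k+o(1)$ in $L^2$. Start from $\Psi(\cdot/\delta)f_1$. By Lemma \ref{le:carrier}(a), the length of the $k$-th window can be chosen at least $s$ and tending to $s$, so that the state at its end is $\Psi(\cdot/\delta)T_{sL_i}f_k+o(1)$. If $u_{k+1}=T_{V_r}\cdots T_{V_1}u_k$, then
\begin{equation}\label{eq:undo}
f_{k+1}=T_{V_r}\cdots T_{V_2}\,T_{V_1-scZ_i}\,T_{s(cZ_i-L_i)}\,(T_{sL_i}f_k),
\end{equation}
and $V_1-scZ_i\in\cC$ if $s$ is small enough. Lemma \ref{le:carrier}(a), applied to each factor, leads to the start of the next window. Extend the signal to $\RR$.

\emph{The traces.} At time $t$ after the start of the $k$-th window, the component of $z$ in the eigenspace of $L_{i_k}$ for $\lambda$ is $\sqrt\lambda\,\vartheta_\delta(-\lambda t)$ times the same component of $z_k$, up to $o(1)$ in $L^2$. The same holds for $y$ and $y_k$, since $e^{\ii\xi/\delta}\to1$. Put $h_k=|y_k|^2+|z_k|^2$. The integral of $|y|^2+|z|^2$ over the window tends to $h_k$. By (\ref{eq:dil}), the upper limit of the integral of $|z-K_\sigma y|^2$ over the window is at most
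\[
\big(|z_k-K_{i_k}y_k|+2\eps(|z_k|+\kappa|y_k|)\big)^2\le2|z_k-K_{i_k}y_k|^2+16\kappa^2\eps^2h_k .
\]
By conservation of energy, $\int_\RR|y|^2=\int_\RR|z|^2\to\|u_1\|^2$. So the upper limit of the integral of $|z-K_\sigma y|^2$ outside all windows is at most $2\kappa^2(2\|u_1\|^2-\sum_kh_k)$. Apply (\ref{eq:iss}) at the end of the $l$-th window, and absorb the terms $16C_0\kappa^2\eps^2h_k$ in the left-hand side. This gives (\ref{eq:part}) with $C=4\kappa^2C_0$.
\end{proof}

The next lemma replaces each particle by a small cloud of particles. The position within the cloud becomes a new internal variable, on which the switching signal can act.

\begin{lemma}\label{le:cloud}
Let $\cK$ be $(\cC,C)$-stable on $X\otimes\CC^n$, and let $B\in\cC$ commute with all elements of $\cC$. Let $\mathcal V\subset\spn\cC$ be finite, let $\Gamma\subset\RR$ be the additive group generated by the eigenvalues of the matrices $B^{-1}V$, $V\in\mathcal V$, and let $h:\Gamma\to\ZZ_M$ be a homomorphism. For $V\in\mathcal V$, with spectral decomposition $B^{-1}V=\sum_\alpha\alpha\,\pi_\alpha$, define the unitary operator
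\[
\widehat V=\sum_\alpha R^{h(\alpha)}\otimes I_X\otimes\pi_\alpha\qquad\text{on }\CC^{\ZZ_M}\otimes X\otimes\CC^n .
\]
Then the operators $W^{-1}\diag(K^b)_{b\in\ZZ_M}W$, where $K^b\in\cK$ and $W$ is a product of operators $\widehat V$, form a $(\cC,C)$-stable set.
\end{lemma}

\begin{proof}
Adding an independent generator to $\Gamma$, we may assume that $h$ is onto. Identify $\Gamma$ with $\ZZ^d$ and let $\Omega=\{0,\dots,rM-1\}^d\subset\Gamma$. Each fiber of $h$ has $\#\Omega/M$ points in $\Omega$. For a configuration $u=(u^b)_{b\in\ZZ_M}$ on the larger space, put
\[
Ju=c_\Omega\sum_{s\in\Omega}T_{-\delta sB}\,u^{h(s)},\qquad c_\Omega=(M/\#\Omega)^{1/2}.
\]
The map $J$ commutes with displacements. For fixed $u$ and small $\delta$ the summands are orthogonal, so $\|Ju\|=\|u\|$.

Consider data for (\ref{eq:part}) on the larger space, with $u_{k+1}=D_ku_k$ and operators $W_k^{-1}\diag(K^{k,b})_bW_k$. Let $W_k^\delta$ be obtained from the product $W_k$ by replacing each $\widehat V$ with $T_{\delta V}=\sum_\alpha\pi_\alpha T_{\delta\alpha B}$. Since the $\pi_\alpha$ commute with $B$, there are finitely many matrices $W_{k,\alpha}$ such that
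\[
W_k^\delta=\sum_\alpha W_{k,\alpha}T_{\delta\alpha B},\qquad W_k=\sum_\alpha R^{h(\alpha)}\otimes I_X\otimes W_{k,\alpha}.
\]
Define $u'_{k,s}=T_{\delta sB}W_k^\delta Ju_k$ for $s\in\Omega$. Order the pairs $(k,s)$ lexicographically, using the order of $\RR$ for $s$.

For small $\delta$, consecutive configurations differ by a displacement. This is clear when $k$ is fixed. From $k$ to $k+1$, the operator is
\[
T_{\delta\min\Omega\,B}\,W^\delta_{k+1}\,D_k\,(W_k^\delta)^{-1}\,T_{-\delta\max\Omega\,B}.
\]
Write each factor $T_{\pm\delta V}$ as $T_{\delta(cB\pm V)}T_{-\delta cB}$, with $c$ so large that $cB\pm V\in\cC$. The translations by multiples of $\delta B$ commute with all factors. As $\cC$ is open in its span, they can be absorbed in one factor of $D_k$.

For small $\delta$, only the cloud of the particle at $0$ contributes to the value at $0$, and
\[
u'_{k,s}(0)=c_\Omega\sum_{\alpha:\ s+\alpha\in\Omega}W_{k,\alpha}\,z_k^{h(s)+h(\alpha)} .
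\]
This equals $c_\Omega(W_kz_k)^{h(s)}$, except for a proportion $O(1/r)$ of the points $s$, where it is $O(c_\Omega)$. The same holds at $x=1$ with $y_k$. Apply (\ref{eq:part}) to the $u'_{k,s}$ and the operators $K^{k,h(s)}$, and let $r\to\infty$, choosing $\delta$ small for each $r$. Since $W_k$ is unitary, the limit is the required inequality.
\end{proof}

Iterating Lemma \ref{le:cloud} will produce the following group. Let $\mathsf G_{M,N}$ consist of the unitary operators on $X_{M,N}=\ell^2(\ZZ_M^N)$ of the form
\[
(Ux)(\omega)=c(\omega)\,x(\varphi(\omega)),\qquad |c(\omega)|=1,\qquad \varphi(\omega)_l=\omega_l-s_l(\omega_1,\dots,\omega_{l-1}),
\]
where $c$ and the $s_l$ are arbitrary functions. For $N=0$ it is the unit circle. This group acts almost transitively on suitable spheres of any dimension.

\begin{lemma}\label{le:innov}
For every integer $J\ge1$ and every $\eps>0$, there are $M$, $N$ and unit vectors $\psi_1,\dots,\psi_J\in X_{M,N}$ with disjoint supports and with the following property. For all unit vectors $x,x'$ in their span, some $U\in\mathsf G_{M,N}$ satisfies $|Ux-x'|\le\eps$.
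\end{lemma}

\begin{proof}
Let $M=k^2$ and $N=k^3$, with $k\to\infty$. Implied constants depend only on $J$. For real $s$, and for $0\le j\le J$, define probabilities on $\ZZ_M$ and $\ZZ_M^N$ by
\[
q_s(b)=\frac1M\Big(1+\frac12\cos\frac{2\pi(b-s)}M\Big),\qquad m_j=q_{jk}^{\otimes N}.
\]
For $j\ne j'$,
\[
\sum_b\big(\sqrt{q_{jk}}-\sqrt{q_{j'k}}\big)^2\ge\frac M6\sum_b(q_{jk}-q_{j'k})^2=\frac1{12}\sin^2\frac{\pi(j-j')}k .
\]
Hence $\sum_\omega\sqrt{m_jm_{j'}}\le(1-c/k^2)^{N}\to0$, for some $c>0$. Partition $\ZZ_M^N$ into sets $\Omega_1,\dots,\Omega_J$ such that $m_j$ is the largest of $m_1,\dots,m_J$ on $\Omega_j$. Then $m_{j'}(\Omega_j)\to0$ for $j'\ne j$. Let $\psi_j$ be the normalization of $\mathbf 1_{\Omega_j}\sqrt{m_j}$.

Let $p$ be a probability vector and $m=\sum_{j=1}^Jp_jm_j$. On $\Omega_j$ we have $(\sqrt m-\sqrt{p_jm_j})^2\le\sum_{j'\ne j}m_{j'}$. Therefore, uniformly in $p$,
\begin{equation}\label{eq:mix}
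\Big|\sum_j\sqrt{p_j}\,\psi_j-\sqrt m\Big|\to0 .
\end{equation}
Under $m$, the law of $\omega_l$ given $\omega_1,\dots,\omega_{l-1}$ is $\sum_jp^l_jq_{jk}$, where the probability vector $p^l$ depends on these earlier coordinates. Put $s_l=\lfloor k\sum_jjp^l_j\rfloor$. We have $q_s\ge1/(2M)$, $\partial_sq_s=O(M^{-2})$ and $\partial_s^2q_s=O(M^{-3})$. Taylor's formula at the mean $k\sum_jjp_j^l$ gives
\[
\sum_jp^l_j\,q_{jk}(b)=q_{s_l}(b)\big(1+O(k^{-2})\big).
\]
The relative entropy of this conditional law with respect to $q_{s_l}$ is at most the $\chi^2$ divergence, hence is $O(k^{-4})$. Let $\varphi$ be defined by these $s_l$, so that $m_0(\varphi(\omega))=\prod_lq_{s_l}(\omega_l)$. By the chain rule, the relative entropy of $m$ with respect to $m_0\circ\varphi$ is $O(Nk^{-4})=O(1/k)$. It bounds $|\sqrt m-\sqrt{m_0}\circ\varphi|^2$ from above.

The phases of the coefficients of $x=\sum_jx_j\psi_j$ can be removed by the factor $c(\omega)$. With (\ref{eq:mix}), every unit vector of the span is thus within $o(1)$ of the orbit of the single vector $\sqrt{m_0}$, uniformly. The lemma follows.
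\end{proof}

We can now extract a quadratic Lyapunov function from stability.

\begin{proposition}\label{pr:core}
Let $\{K_i\}_{i\in I}$ be a $(\cC,C)$-stable set of real $n\times n$ matrices. Assume that $Z\in\cC$ commutes with all elements of $\cC$, and that $Z^{-1}V_0$ has $n$ distinct eigenvalues for some $V_0\in\spn\cC$. Then there is a real symmetric $P>0$, commuting with all elements of $\cC$, such that $K_i^\top PK_i<P$ for all $i$.
\end{proposition}

\begin{proof}
\emph{Step 1: mixing the components.} Let $\mathsf H$ be the compact group topologically generated by the unitary matrices $e^{\ii Z^{-1}V}$, $V\in\spn\cC$. Apply Lemma \ref{le:cloud} with $B=Z$ and with all the $K^b$ in a block diagonal operator equal. Restrict to the eigenspace of $R$ for $e^{2\pi\ii/M}$. Then $\widehat V$ becomes $\sum_\alpha e^{2\pi\ii h(\alpha)/M}\pi_\alpha$. Define $h(\alpha)=\lfloor M\alpha/2\pi\rfloor$ on a basis of $\Gamma$. As $M\to\infty$, this matrix tends to $e^{\ii Z^{-1}V}$. Hence the compact set
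\[
\cK_0=\{g^*K_ig:\ g\in\mathsf H,\ i\in I\}
\]
is $(\cC,C)$-stable.

\emph{Step 2: acting on each component separately.} Choose real orthonormal coordinates in which $Z$ and $V_0$ are diagonal, with $Z^{-1}V_0=\diag(r_a)$. We now use the smaller cone $\cC'=\cC\cap\spn\{Z,V_0\}$. For small $\gamma$, $B=Z+\gamma V_0$ belongs to $\cC'$, and
\[
B^{-1}Z=\diag(\beta_a),\qquad B^{-1}=\diag(\tau_a),\qquad \beta_a=\frac1{1+\gamma r_a},\qquad \tau_a=\frac{\beta_a}{Z_{aa}} .
\]
The $r_a$ are distinct, so the functions $\gamma\mapsto\beta_a$ are linearly independent over $\RR$. Avoiding a countable set of values of $\gamma$, we may assume that $(\beta_a)$ and $(\tau_a)$ are both linearly independent over $\QQ$.

Choose real numbers $c_{\mathbf s}$, indexed by $\mathbf s\in\ZZ_M^n$, linearly independent over the field $\QQ(\beta_1,\dots,\beta_n)$. For $\mathcal V=\{c_{\mathbf s}Z\}$, the numbers $c_{\mathbf s}\beta_a$ form a basis of $\Gamma$. We may therefore set $h(c_{\mathbf s}\beta_a)=s_a$. In Lemma \ref{le:cloud}, $W$ can then be any of the operators
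\begin{equation}\label{eq:shifts}
\sum_aR^{s_a}\otimes I_X\otimes e_ae_a^\top,\qquad \mathbf s\in\ZZ_M^n .
\end{equation}
We claim that, for all $M$ and $N$, the following operators on $X_{M,N}\otimes\CC^n$ form a $(\cC',C)$-stable set:
\begin{equation}\label{eq:class}
\bU^{-1}K\bU,\qquad K=\diag(K^\omega)_{\omega\in\ZZ_M^N},\quad K^\omega\in\cK_0,\qquad \bU=\sum_aU_a\otimes e_ae_a^\top,\quad U_a\in\mathsf G_{M,N}.
\end{equation}
For $N=0$, use (\ref{eq:shifts}), restrict to an eigenspace of $R$ and let $M\to\infty$, as in Step 1. For the induction, note that each element of $\mathsf G_{M,N+1}$ has the form $\diag(U^b)_{b\in\ZZ_M}(R^s\otimes I)$ with $U^b\in\mathsf G_{M,N}$. An operator (\ref{eq:class}) of level $N+1$ is thus a block diagonal operator with blocks of level $N$, conjugated by (\ref{eq:shifts}). Lemma \ref{le:cloud} proves the claim.

\emph{Step 3: closing the loop.} Fix $K$ and $\bU$ as in (\ref{eq:class}). We prove that
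\begin{equation}\label{eq:res}
|v|\le\sqrt C\,\big|v-K\bU\diag(\zeta)v\big|,\qquad v\in X_{M,N}\otimes\CC^n,\quad |\zeta_1|,\dots,|\zeta_n|\le1 .
\end{equation}
The numbers $t(p)=\sum_ap_a\tau_a$, $p\in\ZZ^n$, are distinct. Let $z:\ZZ^n\to X_{M,N}\otimes\CC^n$ be finitely supported. Let $u$ be the configuration whose component $a$ takes the value $z(p)_a$ at $-t(p)/\tau_a$, for each $p$. Then $u_p=T_{t(p)B}u$ satisfies
\[
u_p(0)=z(p),\qquad u_p(1)=(Sz)(p),\qquad\text{where }(Sz)(p)_a=z(p-e_a)_a .
\]
Apply (\ref{eq:part}) to the $u_p$, ordered by $t(p)$, for $p$ in a finite set containing the supports of $z$ and $Sz$. The last two terms of (\ref{eq:part}) cancel. At $p$, use the operator $\bU(p)^{-1}K\bU(p)$, where $\bU(p)=\sum_aU_a^{p_a}\otimes e_ae_a^\top$. For $\tilde z(p)=\bU(p)z(p)$ we have $\bU(p)(Sz)(p)=\bU(S\tilde z)(p)$. Hence every finitely supported $\tilde z$ satisfies
\[
\sum_{t(p)\le T}|\tilde z(p)|^2\le C\sum_{t(p)\le T}\big|\tilde z(p)-K\bU(S\tilde z)(p)\big|^2,\qquad T\in\RR .
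\]
Let $d$ be finitely supported in $\NN^n$, and let $\tilde z$ be the solution of $\tilde z=K\bU S\tilde z+d$ supported in $\NN^n$. Apply this inequality to $\tilde z\,\mathbf 1_{t(p)\le T}$ and let $T\to\infty$. We get $\|\tilde z\|\le\sqrt C\|d\|$. In terms of generating functions, the power series $(I-K\bU\diag(\zeta))^{-1}$ is a multiplier of norm at most $\sqrt C$ on the vector Hardy space $H^2$ of the polydisc. Testing the adjoint on reproducing kernels shows that its value at each point of the open polydisc has norm at most $\sqrt C$. This gives (\ref{eq:res}), by continuity.

\emph{Step 4: separation.} Consider the compact set
\[
\Sigma=\big\{\big(|(K'y)_a|^2-|y_a|^2\big)_{1\le a\le n}:\ K'\in\cK_0,\ y\in\CC^n,\ |y|=1\big\}\subset\RR^n .
\]
Suppose that its convex hull meets $[0,\infty)^n$. Then there are $K^{(j)}\in\cK_0$ and nonzero vectors $y^{(j)}$, $1\le j\le J$, such that $z^{(j)}=K^{(j)}y^{(j)}$ satisfies
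\[
\sum_j|z_a^{(j)}|^2\ge\sum_j|y_a^{(j)}|^2,\qquad 1\le a\le n .
\]
Take $\psi_1,\dots,\psi_J$ from Lemma \ref{le:innov}, and let $K^\omega=K^{(j)}$ on the support of $\psi_j$. Put $v=\sum_j\psi_j\otimes z^{(j)}$ and $v'=\sum_j\psi_j\otimes y^{(j)}$. Then $Kv'=v\ne0$, and $|v'_a|\le|v_a|$ for each $a$. So there are $\zeta_a\in[0,1]$ and $U_a\in\mathsf G_{M,N}$ with $|\zeta_aU_av_a-v_a'|\le\eps|v_a|$. It follows that $|v-K\bU\diag(\zeta)v|\le\eps\max_i\|K_i\|\,|v|$. For small $\eps$ this contradicts (\ref{eq:res}).

By strict separation, a linear form with nonnegative coefficients is negative on $\Sigma$. By compactness its coefficients can be made positive. They define a diagonal matrix $Q>0$ with $K'^*QK'<Q$ for all $K'\in\cK_0$, that is,
\[
K_i^\top(gQg^*)K_i<gQg^*,\qquad g\in\mathsf H,\ i\in I .
\]
The mean $H=\int_{\mathsf H}gQg^*dg$ satisfies $K_i^\top HK_i<H$. It commutes with $\mathsf H$, hence with $Z^{-1}V$ for $V\in\cC$. It also commutes with $Z$, because $Q$ and $\mathsf H$ do. We take $P=\operatorname{Re}H$.
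\end{proof}

\section{Stability of switched linear hyperbolic systems}\label{sec:main}

\subsection{Systems of conservation laws}

Our main result makes no assumption on the commutation of the $L_i$, or on the signs of their eigenvalues.

\begin{theorem}\label{th:main}
Assume that $(L_i)_{i\in I}$ is non-resonant. The following are equivalent.
\begin{itemize}
\item[(i)] The system (\ref{eq:pde})-(\ref{eq:bc}) with $A_i=0$ is GUES.
\item[(ii)] The projection $\Pi_i^+$ does not depend on $i$, and there is a real symmetric $P>0$ such that
\[
PL_i=L_i^\top P,\qquad G_i^\top P|L_i|G_i<P|L_i|,\qquad i\in I .
\]
\item[(iii)] The system (\ref{eq:pde})-(\ref{eq:bc}) is GUES for all sufficiently small source terms $A_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{pr:suff} shows that (ii) implies (iii), which implies (i). Assume (i). By Propositions \ref{pr:sym} and \ref{pr:split}, we may assume that the $L_i$ are symmetric, and $\Pi_i^+=\Pi^+$ does not depend on $i$. We apply Section \ref{sec:particles} to the reflected system (\ref{eq:refl}). Let $\cC$ and $Z$ be given by Lemma \ref{le:packets}.

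Let $L'$ and $L''$ be combinations of the $|L_i|$ as in Definition \ref{def:nr}. The condition on $L'$ and $L''$ is the non-vanishing of a polynomial in their coefficients. So $L'$ may be chosen with positive coefficients, and then $L'>0$. The matrix $Z^{-1}(L''-sL')$ is symmetric. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, its eigenvalues can be listed as $n$ real analytic functions of $s\in\RR$. Each of them tends to $\mp\infty$ as $s\to\pm\infty$, and thus has a zero. Their product has only simple zeros, so no two of them are identical. Hence, for some $s$, the matrix $V_0=L''-sL'$ is such that $Z^{-1}V_0$ has distinct eigenvalues.

Proposition \ref{pr:core} gives $P>0$ commuting with all $|L_i|$ and such that $K_i^\top PK_i<P$, where $K_i=|L_i|^{1/2}G_i|L_i|^{-1/2}$. This is the inequality in (ii). Finally, $P$ and $\Pi^+$ both commute with $L'^{-1}L''$, whose eigenvalues are distinct. They therefore commute with each other, and $P$ commutes with $L_i=|L_i|(2\Pi^+-I_n)$.
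\end{proof}

Let $\rho_2(G)$ be the infimum of $\|DGD^{-1}\|$ over positive diagonal matrices $D$.

\begin{corollary}
Let $A_i=0$ and $G_i=G$ for all $i$, and let $L$ be diagonal and invertible. If $\rho_2(G)<1$, the system is GUES for every finite family of diagonal matrices $L_i$ close enough to $L$. If $\rho_2(G)\ge1$, it is not GUES for any non-resonant diagonal family.
\end{corollary}

\begin{proof}
If $\|DGD^{-1}\|<1$, then $P=D^2|L|^{-1}$ satisfies (\ref{eq:lmi}) for diagonal $L_i$ near $L$. Conversely, for a non-resonant diagonal family, the matrix $P$ of Theorem \ref{th:main} is diagonal. Then $D=(P|L_i|)^{1/2}$ gives $\rho_2(G)<1$.
\end{proof}

\begin{remark}
Stability for all \emph{constant} velocities is governed by the maximum of the spectral radius of $\Theta G$ over diagonal unitary matrices $\Theta$. For $n\ge6$, this number can be smaller than $\rho_2(G)$, see \cite{CBA}. The corollary shows that arbitrarily small switching of the velocities closes this gap.
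\end{remark}

\subsection{With a diagonal source term}

Let $L_i=\diag(\lambda_{i,a})$ and $A_i=\diag(f_{i,a})$, where the sign of $\lambda_{i,a}$ does not depend on $i$. Call $\mu\in\RR^n$ \emph{feasible} if there is a diagonal $P>0$ such that
\begin{equation}\label{eq:feas}
G_i^\top P|L_i|G_i<\diag(e^{-2\mu_a})\,P|L_i|,\qquad i\in I .
\end{equation}
For $\nu\in\RR$ and a probability vector $\theta$ on $I$, define
\[
\bar\mu_a(\nu)=\max_{i\in I}\frac{\nu+f_{i,a}}{|\lambda_{i,a}|},\qquad \mu_a(\theta,\nu)=\frac{\nu+\sum_i\theta_if_{i,a}}{\sum_i\theta_i|\lambda_{i,a}|} .
\]
In \cite{PGW}, a single exponent is used for all components.

\begin{theorem}\label{th:rate}
(a) If $\bar\mu(\nu)$ is feasible, then $\nu^*>\nu$.

(b) If $(L_i)$ is non-resonant and $\nu^*>\nu$, then $\mu(\theta,\nu)$ is feasible for every $\theta$.

In particular, if $(L_i)$ is non-resonant and one mode attains the maximum in $\bar\mu_a(\nu)$ for all $a$, then $\nu^*>\nu$ if and only if $\bar\mu(\nu)$ is feasible.
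\end{theorem}

\begin{proof}
By reflection we may assume that all velocities are positive. Replace $w_a$ by $e^{\nu t-\mu_ax}w_a$. The new system has the source coefficients $\tilde f_{i,a}=f_{i,a}+\nu-\mu_a\lambda_{i,a}$ and the boundary matrices $G_i\diag(e^{\mu_a})$. It is GUES if and only if $\nu^*>\nu$, and (\ref{eq:feas}) is the inequality (\ref{eq:lmi}) for the new system. For $\mu=\bar\mu(\nu)$ we have $\tilde f_{i,a}\le0$, so the source does not increase the Lyapunov function of Proposition \ref{pr:suff}. This proves (a).

For (b), take $\mu=\mu(\theta,\nu)$, so that $\sum_i\theta_i\tilde f_{i,a}=0$. The new system satisfies (\ref{eq:iss}). Let $T_0=1/\min\lambda_{i,a}$. Call a signal \emph{balanced} if $|\int_J\tilde f_{\sigma(t),a}\,dt|\le\eps'$ for all $a$ and all intervals $J$ of length at most $T_0$. For such a signal, compare the solutions with and without source term that have the same trace at $x=0$. By integration along characteristics, the components of their traces at $x=1$ differ by factors in $[e^{-\eps'},e^{\eps'}]$. We fix $\eps'$ so small that the resulting error is absorbed in the left-hand side of (\ref{eq:iss}). Then (\ref{eq:iss}) holds without source term, with a larger constant, for all balanced signals.

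Consider the cone
\[
\cC=\Big\{\sum_it_iL_i:\ t_i>0\text{ for all }i,\quad \Big|\sum_it_i\tilde f_{i,a}\Big|<\frac{\eps'}{2T_0}\sum_it_i\text{ for all }a\Big\}.
\]
It is nonempty by the choice of $\mu$, and its span is that of the $L_i$. Repeat the proof of Lemma \ref{le:packets} with $\Psi=1$ and windows of length $s$. No carrier is needed, because $T_{\sum t_iL_i}$ is exactly the propagator of any signal that spends the time $t_i$ in mode $i$. In (\ref{eq:undo}), replace $T_{V_1-scZ_i}T_{s(cZ_i-L_i)}$ by $T_{V_1-sL_i}$. Realize each factor by short cycles through the modes, in the proportions $t_i$, and use such cycles also before the first window and after the last one. In an interval of length at most $T_0$, the complete cycles contribute at most $\eps'/2$ to the integral of $\tilde f_{\sigma(t),a}$. The remainder consists of at most two partial cycles and of windows of total length at most $ms$. The signal is thus balanced if $s$ and the cycles are short enough.

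So the new matrices $K_i$ form a $(\cC,C)$-stable set for some $C$. Take any $Z\in\cC$. By non-resonance, the linear forms $V\mapsto V_{aa}/Z_{aa}$ on $\spn\cC$ are distinct, so they take distinct values at some $V_0$. Proposition \ref{pr:core} gives $P$, which is diagonal since it commutes with $Z^{-1}V_0$. This proves (b). For the last assertion, let $\theta$ be concentrated on the maximizing mode.
\end{proof}

The hypothesis on a common maximizing mode holds for every $\nu$ when the pairs $(\lambda_{i,a},f_{i,a})$ of the different components switch independently, that is, when all their combinations occur as modes.

\subsection{Resonant velocities}

When two velocities keep a fixed ratio, waves that visit the two components in different orders meet again, whatever the signal. This can force a loss of energy that no quadratic function of the above form detects.

Let $n=2d$, $A_i=0$, $\|G_i\|\le1$, and let all $L_i$ be block diagonal with the same blocks $\tau_1^{-1}I_d$ and $\tau_2^{-1}I_d$, where $\tau_1,\tau_2>0$. An \emph{array} of size $r$ consists of modes $i(p)$ and vectors $y(p)=(y_1(p),y_2(p))\in\CC^d\times\CC^d$, for $p\in\{0,\dots,r\}^2$. We require that $y_a(p+e_a)$ is the $a$-th block of $G_{i(p)}y(p)$ whenever both points are in the square. The \emph{loss} of the array is $\sum_p(|y(p)|^2-|G_{i(p)}y(p)|^2)$, a sum of nonnegative terms.

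\begin{lemma}\label{le:array}
If, for some $r$, every array of size $r$ with zero loss has $y(0)=0$, then the system is GUES.
\end{lemma}

\begin{proof}
For fixed modes $i(p)$, the loss is a nonnegative quadratic form on a finite dimensional space, and $y(0)$ vanishes on its kernel. As there are finitely many choices of modes, the loss is at least $c|y(0)|^2$ for some $c>0$.

The energy $E(t)=\sum_a\tau_a\|w_a(t,\cdot)\|^2=\sum_a\int_t^{t+\tau_a}|w_a(s,1)|^2ds$ satisfies $\dot E=|w(t,0)|^2-|w(t,1)|^2\le0$. For almost every $t$, the vectors $y(p)=w(t+p_1\tau_1+p_2\tau_2,1)$ form an array. Integration in $t$ gives $c\int_0^\infty|w(t,1)|^2dt\le(r+1)^2E(0)$. Hence $TE(T)\le\int_0^\infty E\,dt\le C'E(0)$, with $C'$ independent of the signal. Iterating this bound for $T=2C'$ gives GUES.
\end{proof}

\begin{theorem}\label{th:sharp}
Assume that there are at least two modes, and that the $L_i$ are diagonal with signs independent of $i$. Then (i) and (ii) of Theorem \ref{th:main} are equivalent for every choice of the $G_i$ if and only if $(L_i)$ is non-resonant.
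\end{theorem}

\begin{proof}
One direction is Theorem \ref{th:main}. Suppose that $\lambda_{i,2}/\lambda_{i,1}$ does not depend on $i$. Let all $G_i$ vanish outside their upper left $2\times2$ block. For two of the modes, take as this block the matrices
\[
G_1=\frac1{\sqrt2}\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad G_2=\frac1{\sqrt2}\begin{pmatrix}0&1\\0&-1\end{pmatrix},
\]
known from the theory of the joint spectral radius \cite{AS}. Use $G_1$ for the other modes.

The components other than the first two vanish in finite time. After reflection and the time change $dt'=|\lambda_{\sigma(t),1}|\,dt$, the first two have constant positive velocities. If $|G_iy|=|y|\ne0$, then $y$ has one nonzero entry and $G_iy$ has two. In an array of size $1$ with zero loss and $y(0)\ne0$, the vectors $y(e_1)$ and $y(e_2)$ are therefore nonzero. Then $y(e_1+e_2)$ has two nonzero entries, a contradiction. By Lemma \ref{le:array}, (i) holds.

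If (ii) held, the upper left blocks of the $P|L_i|$ would be positive multiples of one matrix $Q$, with $G_1^\top QG_1<Q$ and $G_2^\top QG_2<Q$. Adding the $(1,1)$ entry of the first inequality to the $(2,2)$ entry of the second gives $\tr Q<\tr Q$.
\end{proof}

\section{Computational aspects}\label{sec:comp}

Condition (ii) of Theorem \ref{th:main} is one semidefinite feasibility problem, with one inequality of size $n$ for each mode. If it is infeasible, then the system is not GUES, and no other Lyapunov function can succeed. In Theorem \ref{th:rate}, the inequalities (\ref{eq:feas}) are linear in $P$ and monotone in $\nu$. When the last assertion of that theorem applies, $\nu^*$ is therefore computed by bisection.

For resonant systems, no test of any kind can take the place of these. We use Berger's theorem \cite{Berger}: no algorithm decides whether a given finite set of unit squares with colored edges tiles the plane by translations, with matching colors on common edges. For products of matrices, the undecidability of boundedness is proved in \cite{BT}. The next result concerns exponential stability itself.

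\begin{theorem}\label{th:undec}
Let $n=4$, $A_i=0$ and $L_i=\diag(1,1,1/\sqrt2,1/\sqrt2)$ for all $i$. No algorithm decides, given a finite set of rational matrices $G_i$, whether (\ref{eq:pde})-(\ref{eq:bc}) is GUES.
\end{theorem}

\begin{proof}
Represent the colors by the pairwise non-parallel unit vectors $(1-m^2,2m)/(1+m^2)$, $m=1,2,\dots$. For a tile $i$, let $v_i\in\QQ^4$ consist of its west and south colors, and let $u_i\in\QQ^4$ consist of its east and north colors. Put $G_i=\frac12u_iv_i^\top$. Then $\|G_i\|=1$ and $G_iv_i=u_i$, and $|G_iy|=|y|$ only for multiples $y$ of $v_i$. We show that the system is GUES if and only if the tiles do not tile the plane.

In an array with zero loss, $y(p)=c(p)v_{i(p)}$ for some scalars $c(p)$. If $c(0)\ne0$, then by induction all $c(p)$ are equal and adjacent colors match, so the square is tiled. If the plane cannot be tiled, then by compactness some square cannot be tiled. Lemma \ref{le:array} then gives GUES.

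Conversely, let $i(p)$ be a tiling of $\ZZ^2$. Put $t(p)=p_1+\sqrt2\,p_2$. Choose $\eta>0$ so that the intervals $J_p=[t(p),t(p)+\eta)$, $p\in\{1,\dots,r+1\}^2$, are disjoint, and let $\sigma=i(p)$ on $J_p$. Let $w$ be the solution on the whole line such that $w(t,0)=u_{i(p)}$ on $J_p$ for $p\in\{1,\dots,r\}^2$, and $w(t,0)=0$ elsewhere. Then $w(t,1)$ vanishes outside the $J_p$, and equals $v_{i(p)}$ on $J_p$ for $p\in\{2,\dots,r\}^2$. For large $T$, the right-hand side of (\ref{eq:iss}) is $O(r\eta)$ and its left-hand side is at least $r^2\eta$. Letting $r\to\infty$, Lemma \ref{le:iss} shows that the system is not GUES.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Non-commuting velocity matrices}

Let $A_1=A_2=0$ and
\[
L_1=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad L_2=\begin{pmatrix}1&\eps\\ \eps&2\end{pmatrix},\qquad G_1=G_2=\begin{pmatrix}0&g\\0&0\end{pmatrix},\qquad |\eps|<\sqrt2 .
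\]
For $\eps=0$, all solutions vanish in finite time, whatever $g$ is. For $\eps\ne0$, the family is non-resonant and the equalities in (\ref{eq:lmi}) force $P$ to be scalar. By Theorem \ref{th:main}, the system is GUES if and only if $g^2+\eps^2<2$. If the lower left entry of $L_2$ is replaced by $0$, with $\eps\ne0$, the equalities have no positive definite solution. By Proposition \ref{pr:sym}, no choice of boundary matrices and source terms then makes the system GUES.

\subsection{Exact decay rate of a system of balance laws}

Let
\[
L_1=\diag(-1,1),\qquad L_2=\diag(-1,2),\qquad A_1=A_2=\diag(1,-4),\qquad G_1=G_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The family is non-resonant. For $\nu\le4$ we have $\bar\mu(\nu)=(\nu+1,(\nu-4)/2)$, and both maxima are attained by mode $2$. With $P=\diag(p_1,p_2)$, condition (\ref{eq:feas}) reads $2p_2<e^{-2\mu_1}p_1$ and $p_1<e^{-2\mu_2}p_2$. It can be satisfied if and only if $2(\mu_1+\mu_2)<-\ln2$. Theorem \ref{th:rate} gives
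\[
\nu^*=\frac{2-\ln2}3\approx0.436 .
\]
Theorem 1 of \cite{PGW} does not prove the stability of this system. Its single exponent would have to exceed $1$ because of the source term, and to be negative because of the boundary conditions.

\section{Conclusion}

For non-resonant switched conservation laws, uniform exponential stability is equivalent to the existence of a weighted quadratic Lyapunov function, and is decided by linear matrix inequalities. The same method gives the exact decay rate of diagonal balance laws with a least favorable mode. Without non-resonance, the equivalence fails and stability is undecidable.

We have not characterized stability for general balance laws. For large non-diagonal source terms, and for damped systems whose velocities change sign, our only necessary condition is Proposition \ref{pr:sym}. In the absence of a least favorable mode, the two bounds of Theorem \ref{th:rate} are not shown to agree. The destabilizing signals built here switch on very short time scales, so optimal dwell time conditions also remain open.

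\end{document}
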